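\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=6in,textheight=8.5in,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\Lup}{\mathscr{L}_{\ell-1}^{\up}}
\newcommand{\Dup}{\Delta_{\ell-1}^{\up}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A short proof of the Dirichlet form error bound\\ for empirical Hodge Laplacians}
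\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a uniform sample of size $n$ from a closed $d$-dimensional manifold, Lerch, Wahl and Zamolodtchikov showed that the Dirichlet form of an empirical Hodge Laplacian is close, with high probability, to that of the Laplace--Beltrami operator on differential forms. We give a short and self-contained proof of their theorem. The theory of degenerate U-statistics is replaced by a Chernoff bound for vertex degrees and one application of the bounded differences inequality. Our estimate implies the original one for all values of the parameters and improves it for forms of positive degree: with time parameter $t$, the error is of order at most $t+\sqrt{(\log n)/n}$ as soon as $nt^{d/2}\geq\log n$.
\end{abstract}

\section{Introduction}

Spectral methods such as Laplacian Eigenmaps and Diffusion Maps \cite{BN03,CL06} learn the geometry of a manifold from a graph built on sampled points. They rely on the graph Laplacian being close to the Laplace--Beltrami operator on functions. Both operators have higher-order versions, which act on alternating functions of several vertices \cite{Lim20,BSSS12} and on differential forms \cite{Ros97}, and whose kernels describe cohomology.

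Hinz and Kommer developed a calculus for non-local forms \cite{HK22} and studied its local limit \cite{HK24}. The statistical question was taken up by Lerch, Wahl and Zamolodtchikov \cite{LWZ}, whose main theorem is a non-asymptotic error bound for the Dirichlet form of an empirical Hodge Laplacian with heat kernel weights. Later convergence results concern other discretizations, based on estimated tangent spaces \cite{Le26} or on Vietoris--Rips complexes \cite{LM26}. We are not aware of a second proof of the theorem in \cite{LWZ}.

The main work in \cite{LWZ} is the control of the stochastic error. The empirical Dirichlet form is split into degenerate U-statistics by the Hoeffding decomposition, and each of their kernels is estimated in $L^2$ and in $L^\infty$. Moments are then bounded by symmetrization, the Bonami inequality, a blocking argument and a Rosenthal-type inequality.

In this paper, we show that all of these steps can be avoided. The empirical Dirichlet form is a sum of nonnegative terms, each at most the weight of a star in a certain weighted graph on the sample. If all degrees in this graph are small, then no sample point contributes much to the sum. If we also allow sample points to be deleted at a fixed price, we obtain a statistic that has bounded differences everywhere and agrees with the original one with high probability. McDiarmid's inequality then finishes the proof. We also derive the necessary discrete exterior calculus from a single Laplace expansion. For the bias, we keep the argument of \cite{LWZ} in condensed form. No result of \cite{LWZ} is assumed.

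Sections \ref{sec:graph}--\ref{sec:manifold} set up the discrete and the smooth Dirichlet forms. Section \ref{sec:main} states the result and describes the origin of the ideas used. The bias is treated in Section \ref{sec:bias} and the stochastic error in Section \ref{sec:variance}.

\subsection*{Basic notation}
We write $[n]=\{1,\dots,n\}$, and $S_{m+1}$ for the permutations of $\{0,\dots,m\}$. The symbol $|\cdot|$ stands for the Euclidean norm of a vector or the cardinality of a set, and $\|\cdot\|_\infty$ for the supremum norm. A hat marks an omitted argument. A function and its restriction to the sample are denoted by the same letter.

\section{Hodge Laplacians on weighted graphs}\label{sec:graph}

We use the definitions of \cite{LWZ}. Let $V=\{X_1,\dots,X_n\}$ be a set of $n$ points. An $m$-form on $V$ is an alternating function $V^{m+1}\to\R$. Positive symmetric weights $(k_{i_0\cdots i_m})$ determine the inner product
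\begin{equation}\label{eq:inner}
\langle\alpha,\beta\rangle_n=\frac{1}{(m+1)!}\sum_{i_0,\dots,i_m\in[n]}k_{i_0\cdots i_m}\,\alpha(X_{i_0},\dots,X_{i_m})\,\beta(X_{i_0},\dots,X_{i_m})
\end{equation}
of two $m$-forms. The coboundary of an $m$-form $\alpha$ is the $(m+1)$-form
\[
(\delta\alpha)(x_0,\dots,x_{m+1})=\sum_{j=0}^{m+1}(-1)^j\alpha(x_0,\dots,\widehat{x_j},\dots,x_{m+1}).
\]
For $\ell\geq1$, the up Hodge Laplacian on $(\ell-1)$-forms is $\Lup=\delta^*\delta$, with the adjoint taken in the inner products \eqref{eq:inner}. Its Dirichlet form is therefore $\langle\alpha,\Lup\alpha\rangle_n=\langle\delta\alpha,\delta\alpha\rangle_n$.

\section{Empirical forms as determinants}\label{sec:forms}

The wedge product of an $r$-form $\alpha$ and an $m$-form $\beta$ is
\begin{equation}\label{eq:wedge}
(\alpha\wedge\beta)(x_0,\dots,x_{r+m})=\frac{1}{(r+m+1)!}\sum_{\sigma\in S_{r+m+1}}\sgn(\sigma)\,\alpha(x_{\sigma(0)},\dots,x_{\sigma(r)})\,\beta(x_{\sigma(r)},\dots,x_{\sigma(r+m)}).
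\end{equation}
Iterated products are bracketed from the right, and the empty product is the constant function $1$. For a function $f$ on $V$ we write $f\beta=f\wedge\beta$. Since $\beta$ is alternating, $(f\beta)(x_0,\dots,x_m)$ equals $\beta(x_0,\dots,x_m)$ times the average of $f(x_0),\dots,f(x_m)$.

For functions $f_1,\dots,f_\ell$ on $V$, put $f_0\equiv1$ and define the $\ell$-form
\[
D_{f_1,\dots,f_\ell}(x_0,\dots,x_\ell)=\frac{1}{\ell!}\det\big(f_a(x_b)\big)_{a,b=0}^{\ell}=\frac{1}{\ell!}\det\big(f_a(x_b)-f_a(x_0)\big)_{a,b=1}^{\ell}.
\]
For $\ell=0$ this is the constant $1$. The next identities are Lemmas 2 and 3 of \cite{LWZ}, where they are traced back to \cite{HK22}. We obtain both from the same expansion.

\begin{lemma}\label{lem:det}
For $\ell\geq1$ and functions $f_1,\dots,f_\ell$ on $V$,
\[
\delta\big(f_1(\delta f_2\wedge\dots\wedge\delta f_\ell)\big)=\delta f_1\wedge\dots\wedge\delta f_\ell=D_{f_1,\dots,f_\ell}.
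\]
\end{lemma}

\begin{proof}
Let $\eta=D_{f_2,\dots,f_\ell}$. By induction on $\ell$, it suffices to show that $\delta(f_1\eta)$ and $\delta f_1\wedge\eta$ both equal $D_{f_1,\dots,f_\ell}$. Fix $x_0,\dots,x_\ell$, and put $\eta_j=\eta(x_0,\dots,\widehat{x_j},\dots,x_\ell)$ and $s=\sum_{j=0}^\ell f_1(x_j)$. Subtract $c$ times the row of ones from the row of $f_1$, and expand along the latter. This gives, for every $c\in\R$,
\begin{equation}\label{eq:laplace}
D_{f_1,\dots,f_\ell}(x_0,\dots,x_\ell)=\frac1\ell\sum_{j=0}^\ell(-1)^j\big(c-f_1(x_j)\big)\eta_j.
\end{equation}
The average of $f_1(x_b)$ over $b\neq j$ is $(s-f_1(x_j))/\ell$. Hence \eqref{eq:laplace} with $c=s$ is $\delta(f_1\eta)(x_0,\dots,x_\ell)$.

For the wedge product, note that $\sgn(\sigma)\eta(x_{\sigma(1)},\dots,x_{\sigma(\ell)})=(-1)^j\eta_j$ if $\sigma(0)=j$. Grouping the terms of \eqref{eq:wedge} by the value of $\sigma(0)$ yields
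\[
(\delta f_1\wedge\eta)(x_0,\dots,x_\ell)=\frac1{\ell+1}\sum_{j=0}^\ell(-1)^j\Big(\frac{s-f_1(x_j)}{\ell}-f_1(x_j)\Big)\eta_j,
\]
which is \eqref{eq:laplace} with $c=s/(\ell+1)$.
\end{proof}

\section{The Dirichlet form on a manifold}\label{sec:manifold}

Let $\M\subseteq\R^p$ be a closed connected submanifold of dimension $d$ and volume one, with intrinsic distance $d_\M$ and volume measure $dx$. We take the Laplace--Beltrami operator $\Delta$ to be nonnegative, so that $\Delta(fg)=f\Delta g+g\Delta f-2\langle\dd f,\dd g\rangle_x$ at each point $x$. The heat kernel $k_t$ is positive and symmetric, and $(e^{-t\Delta}f)(x)=\int_\M k_t(x,y)f(y)\,dy$.

On differential $(\ell-1)$-forms, let $\Dup=\dd^*\dd$, where $\dd$ is the exterior derivative; see \cite{Ros97}. If $f_1,\dots,f_\ell\in C^\infty(\M)$ and $\omega=f_1(\dd f_2\wedge\dots\wedge\dd f_\ell)$, then $\dd\omega=\dd f_1\wedge\dots\wedge\dd f_\ell$. By the definition of the inner product on forms,
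\begin{equation}\label{eq:smooth}
\langle\omega,\Dup\omega\rangle=\langle\dd\omega,\dd\omega\rangle=\int_\M\det\Gamma(x)\,dx,\qquad\text{where }\ \Gamma(x)=\big(\langle\dd f_a,\dd f_b\rangle_x\big)_{a,b=1}^\ell.
\end{equation}

\section{Main result: the error bound}\label{sec:main}

\subsection{Assumptions and main result}

Fix $t\in(0,1]$ and $f_1,\dots,f_\ell\in C^\infty(\M)$. The forms to be compared are
\begin{equation}\label{eq:forms}
\omega=f_1(\dd f_2\wedge\dots\wedge\dd f_\ell)\quad\text{on }\M,\qquad\bom=f_1(\delta f_2\wedge\dots\wedge\delta f_\ell)\quad\text{on }V,
\end{equation}
and the weights are
\begin{equation}\label{eq:weights}
k_{i_0\cdots i_m}=\binom{n}{m+1}^{-1}\frac{m!}{(2t)^m}\cdot\frac1{m+1}\sum_{a=0}^m\prod_{b\neq a}k_t(X_{i_a},X_{i_b}),
\end{equation}
where $b$ runs through $\{0,\dots,m\}\setminus\{a\}$. The three assumptions below are those of \cite{LWZ}.

\begin{assumption}[Sampling]\label{ass:sample}
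The points $X_1,\dots,X_n$ are independent and uniformly distributed on a manifold $\M$ as in Section \ref{sec:manifold}.
\end{assumption}

\begin{assumption}[Gaussian upper bound]\label{ass:heat}
For some $c_1,C_1>0$, all $x,y\in\M$ and all $t\in(0,1]$,
\[
k_t(x,y)\leq C_1t^{-d/2}\exp\big(-c_1d_\M(x,y)^2/t\big).
\]
\end{assumption}

\begin{assumption}[Smoothness]\label{ass:smooth}
With $f_0\equiv1$, for some $C_2>0$ and all $0\leq a,b\leq\ell$,
\[
\|f_a\|_\infty\leq C_2,\qquad\|\Delta(f_af_b)\|_\infty\leq C_2,\qquad\|(e^{-t\Delta}-I+t\Delta)(f_af_b)\|_\infty\leq C_2t^2.
\]
\end{assumption}

\begin{thm}\label{thm:main}
Let $\ell\geq1$, $n\geq2\ell+2$, $t\in(0,1]$ and $A>0$. Let $\omega$ and $\bom$ be given by \eqref{eq:forms}, and let $\Lup$ be formed with the weights \eqref{eq:weights}. Under Assumptions \ref{ass:sample}--\ref{ass:smooth}, with probability at least $1-n^{-A}$,
\begin{equation}\label{eq:new}
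\big|\langle\bom,\Lup\bom\rangle_n-\langle\omega,\Dup\omega\rangle\big|\leq C\bigg(t+\sqrt{\frac{\log n}{n}}\Big(1+\frac{\log n}{nt^{d/2}}\Big)^{\ell}\bigg).
\end{equation}
The constant $C$ depends only on $\ell,A,c_1,C_1,C_2$.
\end{thm}

This contains the main theorem of \cite{LWZ}. That theorem formally admits $\ell=0$ as well, but there are no forms of degree $-1$. Graph Laplacians are the case $\ell=1$.

\begin{corollary}[{\cite[Theorem 1]{LWZ}}]\label{cor:LWZ}
In the setting of Theorem \ref{thm:main}, with probability at least $1-n^{-A}$,
\begin{equation}\label{eq:old}
\big|\langle\bom,\Lup\bom\rangle_n-\langle\omega,\Dup\omega\rangle\big|\leq C\bigg(t+\sum_{j=1}^{\ell+1}\Big(\frac{(\log n)^{j/2}}{t^{d(j-1)/4}n^{j/2}}+\frac{(\log n)^{(j+1)/2}}{t^{d(j-1)/2}n^{(j+1)/2}}\Big)\bigg),
\end{equation}
where $C$ again depends only on $\ell,A,c_1,C_1,C_2$.
\end{corollary}

\begin{proof}
Put $\varepsilon=(\log n)/n\leq1$. Since $\ell+1/2\geq(\ell+2)/2$,
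\[
\varepsilon^{1/2}(1+\varepsilon t^{-d/2})^\ell\leq2^\ell\big(\varepsilon^{1/2}+\varepsilon^{\ell+1/2}t^{-d\ell/2}\big)\leq2^\ell\big(\varepsilon^{1/2}+\varepsilon^{(\ell+2)/2}t^{-d\ell/2}\big).
\]
The two terms in the last bracket are the first and the last term of the sum in \eqref{eq:old}.
\end{proof}

The proof of Theorem \ref{thm:main} starts from the following representation. Put $F=(f_1,\dots,f_\ell)^\top$ and
\begin{equation}\label{eq:vh}
v(x,y)=\sqrt{\frac{k_t(x,y)}{2t}}\,\big(F(y)-F(x)\big),\qquad h(x_0,\dots,x_\ell)=\frac1{\ell!}\det\big(v(x_0,x_1),\dots,v(x_0,x_\ell)\big)^2.
\end{equation}
By Lemma \ref{lem:det}, $\delta\bom=D_{f_1,\dots,f_\ell}$. The square of this form is symmetric, so the $\ell+1$ products in \eqref{eq:weights} contribute equally to $\langle\delta\bom,\delta\bom\rangle_n$. With $N=n(n-1)\cdots(n-\ell)$, we obtain
\begin{equation}\label{eq:rep}
\langle\bom,\Lup\bom\rangle_n=\frac HN,\qquad\text{where }\ H=\sum_{i_0,\dots,i_\ell\in[n]}h(X_{i_0},\dots,X_{i_\ell}).
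\end{equation}
It remains to compare $\E H/N$ with \eqref{eq:smooth}, and $H$ with $\E H$.

\subsection{Discussion}

\paragraph{Comparison with earlier work}
For $\ell=1$, the bounds \eqref{eq:new} and \eqref{eq:old} agree up to constants. For $\ell\geq2$, the new bound is stronger. It is at most a constant times $t+\sqrt{(\log n)/n}$ whenever $nt^{d/2}\geq\log n$. In contrast, at $nt^{d/2}=\log n$ the last term of \eqref{eq:old} equals $(n/\log n)^{\ell/2-1}\geq1$.

The tools of Section \ref{sec:variance} are known. Concentration for functions whose differences are small only with high probability was studied by Kutin \cite{Kut02} and Warnke \cite{War16}. Combes \cite{Com15} treats such functions by applying McDiarmid's inequality to a McShane extension \cite{McS34}, and combines this with a Chernoff bound to count triangles in random graphs. We follow that scheme. The extension \eqref{eq:extension} that we use was introduced for differential privacy by Chen and Zhou \cite[(12), (13) and Lemma 7]{CZ13}; see also \cite[Lemma A.1]{KRST23}. It is close in spirit to the deletion method of Janson and Ruci\'nski \cite{JR04}. Our contribution is the observation that the empirical Dirichlet form fits this scheme, because it is dominated by a weighted count of stars.

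\paragraph{Scope and open questions}
The concentration argument sees the manifold and the heat kernel only through the two bounds of Lemma \ref{lem:kernel}. For any other nonnegative symmetric kernel satisfying them, only the bias needs a new estimate. As in \cite{LWZ}, the functions $f_1,\dots,f_\ell$ are fixed, and convergence of eigenvalues is not addressed. We make no claim that \eqref{eq:new} is optimal when $nt^{d/2}<\log n$.

\section{The bias term: comparing two Gram matrices}\label{sec:bias}

\subsection{Main approximation bound}

From now on, let $K=C_2^2+C_2/2$.

\begin{proposition}\label{prop:bias}
In the setting of Theorem \ref{thm:main},
\[
\big|\E H/N-\langle\omega,\Dup\omega\rangle\big|\leq\ell\cdot\ell!\,(2K)^\ell\,t.
\]
\end{proposition}

As in \cite[Section 6]{LWZ}, we compare $\Gamma(x)$ with the matrix $\Gamma_t(x)=\int_\M v(x,y)v(x,y)^\top dy$.

\subsection{Two lemmas}

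\begin{lemma}\label{lem:gram}
For every $x\in\M$, the entries of $\Gamma(x)$ are at most $K$ in absolute value, and those of $\Gamma_t(x)-\Gamma(x)$ are at most $Kt$ in absolute value.
\end{lemma}

\begin{proof}
Fix $x,a,b$ and let $\phi=(f_a-f_a(x))(f_b-f_b(x))$. Then $\phi(x)=0$, $\Gamma(x)_{ab}=-\frac12\Delta\phi(x)$ and $\Gamma_t(x)_{ab}=\frac1{2t}e^{-t\Delta}\phi(x)$. Hence
\[
\Gamma_t(x)_{ab}-\Gamma(x)_{ab}=\frac1{2t}\big((e^{-t\Delta}-I+t\Delta)\phi\big)(x).
\]
Up to an additive constant, which both $\Delta$ and $e^{-t\Delta}-I+t\Delta$ annihilate, $\phi$ equals $f_af_b-f_a(x)f_b-f_b(x)f_a$. Assumption \ref{ass:smooth} thus gives $\|\Delta\phi\|_\infty\leq2K$ and $\|(e^{-t\Delta}-I+t\Delta)\phi\|_\infty\leq2Kt^2$.
\end{proof}

The second lemma is an instance of the classical identity of Andr\'eief.

\begin{lemma}\label{lem:andreief}
For every $x\in\M$, we have $\det\Gamma_t(x)=\int_{\M^\ell}h(x,y_1,\dots,y_\ell)\,dy_1\cdots dy_\ell$.
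\end{lemma}

\begin{proof}
The $b$-th column of $\Gamma_t(x)$ is $\int_\M v_b(x,y)\,v(x,y)\,dy$, where $v_b$ is the $b$-th coordinate of $v$. By multilinearity,
\[
\det\Gamma_t(x)=\int_{\M^\ell}\Big(\prod_{b=1}^\ell v_b(x,y_b)\Big)\det\big(v(x,y_1),\dots,v(x,y_\ell)\big)\,dy_1\cdots dy_\ell.
\]
Average this formula over all permutations of $y_1,\dots,y_\ell$. Each permutation multiplies the determinant by its sign, so by the Leibniz formula the averaged integrand is $h(x,y_1,\dots,y_\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bias}]
The function $h$ vanishes when two of its arguments coincide, so only the $N$ tuples of distinct indices contribute to $H$. By Lemma \ref{lem:andreief}, $\E H/N=\int_\M\det\Gamma_t(x)\,dx$. By Lemma \ref{lem:gram}, the entries of $\Gamma_t(x)$ and $\Gamma(x)$ are bounded by $2K$ and differ by at most $Kt$. Each of the $\ell!$ products in the Leibniz formula therefore differs between the two matrices by at most $\ell(2K)^{\ell}t$. Integrate over $x$ and use \eqref{eq:smooth}.
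\end{proof}

\section{The variance term: bounded differences after deletion}\label{sec:variance}

\subsection{Main concentration bound}

In the next proposition and its proof, $h$ is any function with the stated properties.

\begin{proposition}\label{prop:conc}
Let $\ell\geq1$, $n\geq2$ and $B,L>0$, and let $X_1,\dots,X_n$ be i.i.d.\ in a measurable space. Let $w$ and $h$ be measurable functions such that $w$ is symmetric, vanishes on the diagonal, and
\begin{equation}\label{eq:star}
0\leq w\leq B,\qquad\sup_x\E\,w(x,X_1)\leq L,\qquad0\leq h(x_0,\dots,x_\ell)\leq\prod_{b=1}^\ell w(x_0,x_b).
\end{equation}
Define $H$ as in \eqref{eq:rep}. If $u\geq(\ell+2)\log n$, then with probability at least $1-(n+2)e^{-u}$,
\[
|H-\E H|\leq(\ell+2)(2nL+Bu)^\ell\sqrt{nu}.
\]
\end{proposition}

The only result that we quote is the bounded differences inequality \cite{McD89}, \cite[Theorem 6.2]{BLM13}. Suppose that $Z$ is a measurable function of $n$ independent variables, and that changing any one variable changes $Z$ by at most $\lambda$. Then
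\begin{equation}\label{eq:mcd}
\PP\big(|Z-\E Z|>\lambda\sqrt{nu/2}\big)\leq2e^{-u}\qquad\text{for all }u>0.
\end{equation}

\subsection{Degrees and deletion}

Put $R=2nL+Bu$ and $\lambda=(\ell+1)R^\ell$. For $I\subseteq[n]$, let
\[
H_I=\sum_{i_0,\dots,i_\ell\in I}h(X_{i_0},\dots,X_{i_\ell}).
\]
Thus $H-H_{[n]\setminus\{i\}}$ is the sum of the terms of $H$ that involve the index $i$. Let $\mathcal E$ be the event that this sum is at most $\lambda$ for every $i\in[n]$.

\begin{lemma}\label{lem:degree}
We have $\PP(\mathcal E)\geq1-ne^{-u}$.
\end{lemma}

\begin{proof}
Let $\deg(i)=\sum_{j\neq i}w(X_i,X_j)$. Given $X_i$, the summands are independent, lie in $[0,B]$, and have mean at most $L$. Since $e^z\leq1+2z$ on $[0,1]$, Markov's inequality gives
\[
\PP(\deg(i)>R)\leq e^{-R/B}\,\E e^{\deg(i)/B}\leq e^{-R/B}(1+2L/B)^{n}\leq e^{-u}.
\]
So all degrees are at most $R$ with probability at least $1-ne^{-u}$. In that case, by \eqref{eq:star}, the terms of $H$ with $i_0=i$ sum to at most $\deg(i)^\ell\leq R^\ell$. For each $b\in[\ell]$, the terms with $i_b=i$ sum to at most
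\[
\sum_{j=1}^nw(X_j,X_i)\deg(j)^{\ell-1}\leq R^{\ell-1}\deg(i)\leq R^\ell.
\]
Adding up the $\ell+1$ positions shows that $\mathcal E$ occurs.
\end{proof}

We now permit the deletion of sample points at a price of $\lambda$ each, and set
\begin{equation}\label{eq:extension}
\widetilde H=\min_{I\subseteq[n]}\big(H_I+\lambda(n-|I|)\big).
\end{equation}

\begin{lemma}\label{lem:delete}
We have $0\leq\widetilde H\leq H$ everywhere and $\widetilde H=H$ on $\mathcal E$. For every configuration of the points, changing one of them changes $\widetilde H$ by at most $\lambda$.
\end{lemma}

\begin{proof}
All terms are nonnegative, and the choice $I=[n]$ gives $\widetilde H\leq H$. Every term of $H-H_I$ involves an index outside $I$. On $\mathcal E$ we therefore have $H-H_I\leq\lambda(n-|I|)$ for all $I$, and so $\widetilde H=H$.

Now let $I$ attain the minimum in \eqref{eq:extension}, and change $X_i$. The sum $H_{I\setminus\{i\}}$ is unaffected by the change and is at most the old value of $H_I$. Using the set $I\setminus\{i\}$ for the new configuration, we see that $\widetilde H$ increases by at most $\lambda$. Exchanging the two configurations gives the reverse bound.
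\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Since $u\geq1$, we have $B\leq R$, and thus $H\leq n^{\ell+1}R^\ell$. Lemmas \ref{lem:degree} and \ref{lem:delete} give
\[
0\leq\E H-\E\widetilde H\leq n^{\ell+1}R^\ell\cdot ne^{-u}\leq R^\ell.
\]
By the same lemmas and \eqref{eq:mcd}, with probability at least $1-(n+2)e^{-u}$ we have both $H=\widetilde H$ and $|\widetilde H-\E\widetilde H|\leq\lambda\sqrt{nu/2}$. Then
\[
|H-\E H|\leq\lambda\sqrt{nu/2}+R^\ell\leq(\ell+2)R^\ell\sqrt{nu}.\qedhere
\]
\end{proof}

\subsection{Bounding the edge weights}

We return to the functions $v$ and $h$ from \eqref{eq:vh} and put $w=|v|^2$. This function is symmetric and vanishes on the diagonal. Hadamard's inequality, which bounds the absolute value of a determinant by the product of the lengths of its columns, gives the last condition in \eqref{eq:star}. The other two conditions follow from the next lemma, which corresponds to \cite[Lemma 8]{LWZ}.

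\begin{lemma}\label{lem:kernel}
Let $L=\ell K\max(2,C_1/c_1)$. For all $x,y\in\M$,
\[
\int_\M w(x,z)\,dz\leq L\qquad\text{and}\qquad w(x,y)\leq Lt^{-d/2}.
\]
\end{lemma}

\begin{proof}
The integral equals $\tr\Gamma_t(x)$, which is at most $2\ell K$ by Lemma \ref{lem:gram}. That lemma also gives $\langle\dd f_a,\dd f_a\rangle_z\leq K$ for all $z\in\M$, so $|F(x)-F(y)|^2\leq\ell K\,d_\M(x,y)^2$. With $r=d_\M(x,y)^2/t$, Assumption \ref{ass:heat} yields $w(x,y)\leq\ell KC_1t^{-d/2}\,re^{-c_1r}$. Finally, $re^{-c_1r}\leq1/c_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:conc} with $L$ from Lemma \ref{lem:kernel}, $B=Lt^{-d/2}$ and $u=(A+\ell+2)\log n$. Then $(n+2)e^{-u}\leq n^{-A}$. Moreover, $N\geq(n/2)^{\ell+1}$ because $n\geq2\ell+2$. Hence, with probability at least $1-n^{-A}$,
\[
\frac{|H-\E H|}{N}\leq2^{\ell+1}(\ell+2)L^\ell\Big(2+\frac{u}{nt^{d/2}}\Big)^\ell\sqrt{\frac un}.
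\]
Together with \eqref{eq:rep} and Proposition \ref{prop:bias}, this proves \eqref{eq:new}.
\end{proof}

\end{document}
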